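\documentclass[11pt,leqno]{article}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}
\newenvironment{proofclaim}{\noindent\ignorespaces}{\hfill$\Diamond$\par\vspace{1.5ex}}

\newcommand{\ov}{\overline}
\newcommand{\ti}{\tilde}

\title{The Chen-Chv\'atal conjecture for metric spaces induced by large graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chen and Chv\'atal conjectured that a metric space on $n$ points has at least $n$ lines unless one of its lines contains every point. We prove this for the metric spaces induced by all sufficiently large connected graphs, and we determine the right exponent: the least number of lines in a connected $n$-vertex graph with no such line is $n^{8/7+o(1)}$. The best previous lower bound was $\Omega(n^{2/3})$. Our upper bound disproves Chv\'atal's conjecture that these graphs have $\Omega(n^{4/3})$ lines. We show that his conjecture does hold for distance-hereditary graphs.
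\end{abstract}

\section{Introduction}

One of the oldest results of combinatorial geometry says that
\begin{itemize}
\item $n$ points of the Euclidean plane, not all on one line, span at least $n$ lines.
\end{itemize}
Erd\H{o}s \cite{E43} derived it from the Sylvester-Gallai theorem. The statement involves only betweenness, a notion that makes sense in every metric space $(V,d)$ \cite{Menger}. Write $[abc]$ if $d(a,b)+d(b,c)=d(a,c)$. The \emph{line} generated by two distinct points $a$ and $b$ is
\[
\ov{ab}=\{z\in V : [zab]\text{ or }[azb]\text{ or }[abz]\},
\]
and it is \emph{universal} if it equals $V$. Chen and Chv\'atal \cite{CC} asked whether the Euclidean bound survives in this generality.

\begin{conjecture}\label{conjCC}
A metric space with $n\ge2$ points and no universal line has at least $n$ lines.
\end{conjecture}

Aboulker, Chen, Huzhang, Kapadia and Supko \cite{ACHKS} proved a lower bound of $\Omega(\sqrt n)$, and Huang \cite{Huang} raised it to $\Omega(n^{2/3})$.

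Much of the work on Conjecture~\ref{conjCC} concerns connected graphs with their shortest-path metric. The conjecture is known for chordal graphs \cite{chordal}, and Aboulker and Kapadia \cite{AK} proved it for \emph{distance-hereditary} graphs, those in which every connected induced subgraph preserves distances. It has since been verified for a class containing both of these \cite{AMRZ}, for graphs with no induced house or hole \cite{ABMZ}, for bisplit graphs \cite{BKR} and for locally connected graphs \cite{MPZ}. It also holds for graphs of diameter two \cite{Chv14} or three \cite{MV}. For arbitrary graphs, the bound $\Omega(n^{4/7})$ of \cite{ACHKS} was superseded only by Huang's general bound.

Chv\'atal proposed that much more is true for graphs (see \cite{AK,ACHKS,Chv18}).

\begin{conjecture}\label{conj43}
A connected graph with $n$ vertices and no universal line has $\Omega(n^{4/3})$ lines.
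\end{conjecture}

This is known for graphs of bounded diameter \cite{ChiC,ACHKS}. Complete multipartite graphs with about $n^{2/3}$ parts of size about $n^{1/3}$ have no universal line and only $O(n^{4/3})$ lines \cite{ChiC}.

Our main result makes no assumption on the structure of the graph.

\begin{theorem}\label{main}
A connected graph with $n\ge2$ vertices and no universal line has $\Omega\bigl(n^{8/7}/(\log n)^{2/7}\bigr)$ lines. In particular, Conjecture~\ref{conjCC} holds for all but finitely many connected graphs.
\end{theorem}

The exponent is best possible, so Conjecture~\ref{conj43} is false.

\begin{theorem}\label{upper}
For every $n\ge3$ there is a connected graph with $n$ vertices, no universal line and $O(n^{8/7})$ lines.
\end{theorem}

For the graphs studied in \cite{AK}, on the other hand, Conjecture~\ref{conj43} is true. The next bound is tight because complete multipartite graphs are distance-hereditary.

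\begin{theorem}\label{dh}
A connected distance-hereditary graph with $n\ge 2$ vertices and no universal line has $\Omega(n^{4/3})$ lines.
\end{theorem}

The exponent $8/7$ arises as follows. Seen from a root $r$, a graph splits into \emph{columns}: chains of vertices $x$ along which the line $\ov{rx}$ does not change. If typical columns have at most $D$ vertices, then the graph has roughly $n^2/D^2$ lines or more. But a column with $D$ vertices accounts for about $D^{4/3}$ lines of its own, so long columns give $nD^{1/3}$ lines. The two bounds meet at $D=n^{3/7}$.

Several ingredients have precedents. Lemma~2.2 of \cite{AK} says, in our terms, that columns are trivial in distance-hereditary graphs with no universal line. Pairs that generate the same line are analysed in \cite{ACHKS,Huang}, and our Lemmas~\ref{lem:basic} and~\ref{lem:round} adapt ideas from \cite{ACHKS}. The halving argument in Lemma~\ref{lem:stairs} is the heavy path idea of Sleator and Tarjan \cite{ST}. Our construction refines an example of Chen, reported in \cite{Chv18}, which consists of many cycles through one vertex.

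\subsection*{Notation and preliminaries}

Graphs are finite and simple, and we identify a set of vertices with the subgraph it induces. A \emph{geodesic} is a shortest path. We write $[x_1\dots x_k]$ if these vertices occur in this order on a geodesic, repetitions being allowed. For distinct vertices $a,b$, put
\begin{align*}
I[a,b]&=\{z:[azb]\}, & I(a,b)&=I[a,b]-\{a,b\},\\
S(a,b)&=\{z:[abz]\}, & X(a,b)&=I(a,b)\cup S(a,b).
\end{align*}
Thus $b\in S(a,b)$, and $\ov{ab}$ is the disjoint union of $S(b,a)$, $I(a,b)$ and $S(a,b)$. A \emph{joint} of the pair $ab$ is a vertex that lies on every geodesic from $a$ to $b$. It is \emph{inner} if it is neither $a$ nor $b$.

We use three known facts, of which the last two are elementary.

\begin{enumerate}[(P1)]
\item An $n$-point metric space whose nonzero distances are all $1$ or $2$ has $\Omega(n^{4/3})$ lines \cite[Theorem 3]{ChiC}. The neighbourhood of a vertex is a subspace of this kind, so a graph with $\Omega(n^2)$ edges has $\Omega(n^{4/3})$ lines.
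\item If a family of subtrees of a tree has no $\nu+1$ pairwise disjoint members, then some set of at most $\nu$ nodes meets every member.
\item A shortest cycle through a given edge is isometric, that is, it preserves distances.
\end{enumerate}

\section{The main result}\label{sec:main}

In this section we prove Theorem~\ref{main}. Throughout, $G=(V,E)$ is a connected graph with $n$ vertices, $m$ lines and no universal line. It has no bridge, because a bridge generates a universal line.

\subsection*{Pairs that generate the same line}

A \emph{generator} of a line $L$ is a pair $ab$ with $\ov{ab}=L$ and $d(a,b)\ge2$.

\begin{lemma}\label{lem:basic}
Let $ab$ be a generator of $L$.
\begin{enumerate}[(i)]
\item No vertex of $S(a,b)-b$ has a neighbour in $L-S(a,b)$.
\item Every vertex of $L$ is joined to $a$ by a geodesic of $G$ that lies in $L$.
\item Some vertex of $X(a,b)$ has a neighbour outside $L$.
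\end{enumerate}
\end{lemma}

\begin{proof}
Let $k=d(a,b)$. A neighbour of $S(a,b)-b$ is at distance at least $k$ from $a$, so it is not in $I(a,b)$. The function $d(a,\cdot)-d(b,\cdot)$ equals $k$ on $S(a,b)$ and $-k$ on $S(b,a)$, and it changes by at most $2$ along an edge. This gives (i), and (ii) is clear. If (iii) fails, then by (i) the only neighbour of $X(a,b)$ outside it is $a$. Every vertex outside $X(a,b)$ then lies in $S(b,a)$, so $L$ is universal.
\end{proof}

The joints of a generator $ab$ cut $I[a,b]$ into pieces, each of which is an edge or is $2$-connected. By (i), these pieces are blocks of $L$. We call them the \emph{blocks of $ab$}, and we call the two joints that bound a block its \emph{poles}. A block of $ab$ meets the other blocks of $L$ only in its poles, and an inner joint of $ab$ lies in exactly two blocks of $L$.

A line that has a generator is \emph{round} if it is $2$-connected. In that case $L=I[a,b]$ for every generator $ab$. Suppose that $L$ is not round. Then each block of a generator has a cutvertex of $L$ as one pole, and the other pole is the vertex of the block farthest from it. So the poles do not depend on the generator, and generators correspond to paths in the block-cutvertex tree of $L$. Two generators \emph{overlap} if they share a block, that is, if their paths meet. We record the consequences of this description and of (ii).

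\begin{enumerate}[(G1)]
\item If $e$ is an end of a generator and $x$ separates $e$ from $z$ in $L$, then $[exz]$.
\item Pairwise overlapping generators have a common block, their blocks form a single chain, and all their joints lie on one geodesic. If $x,y$ are two of these joints and $I[x,y]$ contains one of the generators, then $\ov{xy}=L\cup I[x,y]$. Of two distinct overlapping generators, one has an end that is an inner joint of the other.
\item Two generators that do not overlap can be named $ab$ and $a'b'$ so that $[baa'b']$, $X(a,b)\subseteq S(b',a')$ and $X(a',b')\subseteq S(b,a)$. In particular, $X(a,b)$ and $X(a',b')$ are disjoint. We say that $a'b'$ lies \emph{behind} $a$.
\end{enumerate}

For the formula in (G2), applying (G1) to the two ends of the chain gives $L\subseteq\ov{xy}$. Conversely, a vertex of $S(x,y)\cup S(y,x)$ lies on the line of every pair that lies between $x$ and $y$ on a geodesic.

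\begin{lemma}\label{lem:three}
Let $uw$ be an edge, and let a geodesic starting at $u$ contain three edge-disjoint subpaths of positive length. Then $w$ lies on the line generated by the ends of one of them.
\end{lemma}

\begin{proof}
Along the geodesic, $d(w,\cdot)-d(u,\cdot)$ starts at $1$, never increases, and is at least $-1$. It is therefore constant on one of the subpaths, say from $p$ to $q$, and then $[wpq]$.
\end{proof}

\begin{lemma}\label{lem:round}
Suppose that a line $L$ has $t$ generators such that either
\begin{enumerate}[(i)]
\item $L$ is round, or
\item $L$ is not round, and any two of these generators share an end but do not overlap.
\end{enumerate}
Then $\binom t2\le m$. In case (ii), all $t$ generators have a common end, of degree at least $t$.
\end{lemma}

\begin{proof}
In case (ii), generators lying behind different ends of a third one are disjoint. So the generators are $ab_1,\dots,ab_t$ for some $a$, with $[b_iab_j]$ for $i\neq j$. They use different edges at $a$. No three of the $b_i$ are collinear, so the lines $\ov{b_ib_j}$ are distinct.

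In case (i), the generators $a_ib_i$ all have the same length $k$, which is the largest distance between vertices of $L=I[a_i,b_i]$. They are pairwise disjoint; we call $a_i$ and $b_i$ \emph{mates}. If $k=2$, then the only ends on $\ov{a_ia_j}$ are $a_i,b_i,a_j,b_j$, so these lines are distinct.

If $k\ge3$, choose for each $i<j$ one of the pairs $a_ia_j$, $a_ib_j$ that has distance at least $2$. Let $xx'$ be a chosen pair, and let $x^*$ be the mate of $x$. Then $x^*\in S(x,x')-x'$, so $\ov{xx'}$ is not round. If a chosen pair generating the same line had an end $e\in S(x',x)-x$, then (G1) would give $d(e,x^*)>k$, which is impossible. By symmetry, such a pair has both ends in $I[x,x']$. Two chosen pairs with the same line thus have the same blocks, and so they coincide.
\end{proof}

A \emph{thread} is a path whose vertices all have degree two in $G$.

\begin{lemma}\label{lem:threads}
If $T_1,\dots,T_p$ are disjoint threads, then $\sum_i|T_i|^2=O(m+n)$.
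\end{lemma}

\begin{proof}
It suffices to show that the pairs $a,b\in T_i$ whose distance along $T_i$ is between $2$ and $|T_i|/3$, taken over all $T_i$ with $|T_i|\ge12$, generate distinct lines.

By (P3), $T_i$ lies on an isometric cycle $Z$. Let $z$ be the vertex reached from $a$ after $\lfloor|Z|/2\rfloor$ steps along $Z$ in the direction of $b$. Then $z\in S(a,b)-b$, so $\ov{ab}$ is not round. The neighbour $a^-$ of $a$ in the other direction satisfies $d(a^-,z)\le d(a,z)$. Every $e\in S(b,a)-a$ reaches $a$ through $a^-$, so $[eaz]$ fails. By (G1), $e$ is not an end of a generator of $\ov{ab}$. By symmetry, all generators of $\ov{ab}$ have their ends in $I[a,b]$. Hence two of our pairs with the same line coincide.
\end{proof}

\subsection*{Tracks}

Many generators of one line need not overlap at all. The next lemma compensates for this by using pairs with one vertex in each of two such generators.

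Fix a vertex $r$, the \emph{root}. A \emph{track} is a geodesic of length at least $2$ whose ends generate a line that is not round. We speak of the line, the joints and the blocks of a track, meaning those of its ends. When a track is directed as $P=(a,z,\dots,b)$, its \emph{tail} is
\[
T(P)=I[z,b]\cup S(a,b),
\]
and it is \emph{outward} if $r\notin S(a,b)$. A directed track $\ti P=(\ti a,\ti z,\dots,\ti b)$ \emph{continues} $P$ if
\begin{itemize}
\item $\ti z$ is a joint of $zb$,
\item $T(\ti P)=T(P)\cap S(a,\ti z)$, and
\item either $\ti z=z$ or $\ti a\in I[z,\ti z]$.
\end{itemize}

\begin{lemma}\label{lem:tracks}
Let $K$ be a constant, and let $\mathcal P$ be a set of tracks with distinct pairs of ends. Suppose that
\begin{enumerate}[(a)]
\item each vertex is an inner joint of at most $K$ members with any given line, and
\item allowing both directions of each member, every outward member is continued by at most $K$ outward members.
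\end{enumerate}
Then $|\mathcal P|=O(m)$.
\end{lemma}

\begin{proof}
By (a) and (G2), among $N$ members with the same line at most $2KN$ pairs overlap. By Tur\'an's theorem, at least $N/(4K+1)$ of them are pairwise non-overlapping. So we may assume that members with the same line never overlap. We may also ignore the lines that have at most six members.

Let $L$ have $N\ge7$ members. Choose one, with ends $a_0,b_0$, so that $X(a_0,b_0)$ is minimal under inclusion. All the others lie behind $a_0$. Direct each of them from $a$ to $b$ so that $[baa_0b_0]$. Any two of their sets $X(a,b)$ are nested or disjoint.

No three of these sets are nested. Otherwise Lemma~\ref{lem:basic}(iii) gives an edge $uw$ with $u$ in the smallest set and $w\notin L$. A geodesic from $u$ to $b_0$ inside $L$ then traverses the two other generators and $a_0b_0$, contrary to Lemma~\ref{lem:three}.

Hence at least $(N-1)/2$ of the sets are pairwise disjoint, and at most one of these contains $r$. \emph{Select} the members corresponding to the rest. They are outward, and there are at least $\max(2,N/4)$ of them. To a selected member $P=(a,z,\dots,b)$ assign the line $\Lambda=\ov{zb_0}$. It remains to show that no line is assigned more than $4K$ times.

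\setcounter{claim}{0}
\begin{claim}\label{cl:tail}
We have $S(b_0,z)=T(P)$, the line $\Lambda$ is not round, and every generator of $\Lambda$ overlaps $zb_0$.
\end{claim}

\begin{proofclaim}
By (G1), $T(P)\subseteq S(b_0,z)$. Conversely, $[xzb_0]$ implies $[xzaa_0b_0]$, so $x\in L$ and $[xza]$, whence $x\in T(P)$. Similarly $S(z,b_0)\subseteq S(a_0,b_0)$. Since $b\in T(P)-z$, the line $\Lambda$ is not round.

Let $a'b'$ be another selected member with line $L$. By (G1), the distances between $z,b_0,b'$ arise from those between $a,a_0,a'$ by adding a positive length at each of the three points. So $b'\notin\Lambda$. But (G1) also gives $[b'zx]$ for all $x\in S(b_0,z)$, and $[b'b_0x]$ for all $x\in S(z,b_0)$. Thus $b'$ would lie on the line of any generator of $\Lambda$ behind $z$ or behind $b_0$.
\end{proofclaim}

Suppose that $\Lambda$ is assigned to more than $4K$ members. Their generators $zb_0$ overlap pairwise, so more than $2K$ of them point the same way along a common chain of blocks of $\Lambda$. By Claim~\ref{cl:tail}, the tail of each is the part of $\Lambda$ from $z$ outwards, so these tails are nested.

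Let $P$ and $\ti P$ be two of these members, with $T(\ti P)\subseteq T(P)$. If $\ti z\in I[z,b]$, then $\ti P$ continues $P$. Indeed, $\ti z$ is a cutvertex of $\Lambda$ between $z$ and $b$ (or equals one of them), and $T(\ti P)$ is the part of $T(P)$ from $\ti z$ outwards. If $\ti z\ne z$, then $z$ is an inner joint of the generator starting at $\ti z$, so $\ti a\in I[z,\ti z]$.

By (b) we can therefore choose members $P_i=(a_i,z_i,\dots,b_i)$, $i=1,2,3$, with decreasing tails, such that
\[
z_2\in S(a_1,b_1)-b_1\quad\text{and}\quad z_3\in S(a_2,b_2)-b_2 .
\]
There is an edge $uw$ with $u\in T(P_3)-z_3$ and $w\notin T(P_3)$, since otherwise $\ov{z_3b_3}$ would be universal. By Lemma~\ref{lem:basic}(i), $w\notin\Lambda$. For $i=1,2$ we have $u\in S(a_i,b_i)-b_i$ and $S(a_i,b_i)\subseteq\Lambda$, so the same lemma shows that $w\notin\ov{a_ib_i}$.

Let $a_0b_0$ be the member chosen for the line $\ov{a_1b_1}$. The vertex $b_1$ separates $z_2$ from $z_1$ in $\Lambda$, so $[uz_2a_2b_1]$. It follows that $[ub_2a_2b_1a_1a_0b_0]$, which contradicts Lemma~\ref{lem:three}.
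\end{proof}

\subsection*{Columns}

The \emph{height} of a vertex $x$ is $h(x)=d(r,x)$. We say that $x$ is \emph{above} $x'$, and write $x\succ x'$, if $[rx'x]$ and $x\ne x'$. The neighbours of a vertex are \emph{upper}, \emph{lower} or \emph{horizontal} according to their height.

Partition the vertices of height at least $2$ into \emph{columns}: distinct vertices $x,x'$ are in the same column if $rx$ and $rx'$ are overlapping generators of the same line. The vertices of a column $C$ lie on one geodesic from $r$. If $p$ is the lowest and $p'$ the highest of them, the \emph{hull} of $C$ is $I[p,p']$. From (G2), and from Lemma~\ref{lem:basic}(i) applied to $rp$ and $rp'$, we obtain the following.

\begin{enumerate}[(C1)]
\item $C$ is the set of joints of $pp'$. Each of them is the only vertex of the hull at its height.
\item Let $h(p)\le h(x)\le h(p')$. If $x$ is above or below a vertex of the hull, then $x$ is in the hull. So if $x$ is not in the hull, then $d(x,v)>|h(x)-h(v)|$ for all $v\in C$.
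\end{enumerate}

Let $g(C)$ be the number of vertices of $C$ that have degree at least three.

\begin{lemma}\label{lem:columns}
For every root $r$, we have $\sum_C g(C)^2=O(m+n)$.
\end{lemma}

\begin{proof}
Call a pair $vv'$ with $v\succ v'\ne r$ \emph{vertical}. It is \emph{bypassed} if some vertex has two geodesics to $v'$, one through $v$ and one avoiding $v$. A line with a vertical generator $vv'$ is not round, because $r\in S(v,v')-v'$.

\setcounter{claim}{0}
\begin{claim}\label{cl:bypass}
Two bypassed vertical generators of the same line overlap.
\end{claim}

\begin{proofclaim}
Otherwise name them $ab$ and $a'b'$ as in (G3), with $r\notin X(a,b)$. Then $a$ is the lower end of $ab$. Let $x$ have geodesics to $a$ through $b$ and avoiding $b$. Then $x\in S(a,b)-b$ and $[xaa'b']$. So every geodesic from $x$ to $a$ lies in $S(b',a')$, and hence in the line. This contradicts Lemma~\ref{lem:basic}(i).
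\end{proofclaim}

Let $\beta(C)$ be the number of $2$-connected blocks in the hull of $C$.

\begin{claim}\label{cl:blocks}
$\sum_C\binom{\beta(C)}2\le m$.
\end{claim}

\begin{proofclaim}
Take two such blocks of one hull, and let $q$ be a joint between them. In the upper block, choose two neighbours $z,z_*$ of its upper pole. In the lower block, choose two neighbours $z',z'_*$ of its lower pole. The generator $zz'$ is vertical and bypassed, and its line contains neither $z_*$ nor $z'_*$. By (C2), $z$ has only one upper neighbour and $z'$ has only one lower neighbour, so the pair $zz'$ determines the two blocks.

Suppose that a second pair $\ti z\ti z'$ obtained in this way has the same line. By Claim~\ref{cl:bypass} the two pairs overlap, so all their joints are comparable. If $q\succeq\ti z$, then $z_*\succ\ti z$, which puts $z_*$ on the line. So $\ti z\succ q$, and similarly $q\succ\ti z'$. If $\ti z\succ z$, then $\ti z\succ z_*\succ q\succ\ti z'$, which again puts $z_*$ on the line. By symmetry $\ti z=z$, and similarly $\ti z'=z'$.
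\end{proofclaim}

Call $v\in C$ \emph{plain} if the hull has exactly one vertex at each of the heights $h(v)-4,\dots,h(v)+4$. These nine vertices belong to $C$, and each of the middle seven has exactly one upper and one lower neighbour. At most $8\beta(C)+8$ vertices of $C$ are not plain.

A \emph{feature} is a plain vertex of degree at least three. For each feature, choose a horizontal neighbour once and for all. In a given column, we denote the features from top to bottom by $v_1,v_2,\dots$, their heights by $h_1,h_2,\dots$, and their chosen neighbours by $c_1,c_2,\dots$. By (C2), every horizontal neighbour $c$ of $v_i$ satisfies
\begin{equation}\label{eq:arm}
d(c,v)=|h_i-h(v)|+1\qquad\text{for all }v\in C.
\end{equation}

\begin{claim}\label{cl:vertical}
Among the pairs $v_jv_l$ with $l\ge j+2$, taken over all columns, no two are overlapping generators of the same line.
\end{claim}

\begin{proofclaim}
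By (G2) and (C1), two such generators would belong to the same column. By \eqref{eq:arm}, $c_i\notin\ov{v_jv_l}$ exactly when $j<i<l$. So the line determines $j$ and $l$.
\end{proofclaim}

\begin{claim}\label{cl:close}
There are $O(m)$ pairs of distinct plain vertices with a common horizontal neighbour.
\end{claim}

\begin{proofclaim}
Let $v,\ti v$ be such a pair, with common horizontal neighbour $c$. They lie in different columns. Let $v^i$ and $\ti v^i$ be the vertices of these columns at height $h(v)+i$, for $|i|\le 4$. By (C2), if $p>q$ then $d(v^p,\ti v^q)\ge p-q+1$, with equality only if $v^i\ti v^i$ is an edge for some $i$ with $q\le i\le p$.

If $v^i\ti v^i$ is an edge for some $|i|\le2$, take the path $v^{i+1}v^i\ti v^i\ti v^{i-1}$. Otherwise take the path $v^1vc\ti v\ti v^{-1}$. In both cases the path is a geodesic, and it remains one when extended by one more step upwards. So it is a track. Each pair of ends arises from $O(1)$ pairs $v,\ti v$. Keep one track for each pair of ends, and apply Lemma~\ref{lem:tracks}.

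Condition (a) holds because a generator of a given line is determined by an inner joint and the distances from that joint to its ends. For (b), let $\ti P$ continue $P$. Then $\ti z$ is a vertex of $P$, and it determines $T(\ti P)$. If $\ti P$ has length $k\in\{3,4\}$, then $\ti b$ is the only vertex of $T(\ti P)$ at distance $k-1$ from $\ti z$. Finally, $\ti a$ is one of the two non-horizontal neighbours of $\ti z$.
\end{proofclaim}

Columns with bounded $g(C)$ contribute $O(n)$ to the sum in the lemma. By Claim~\ref{cl:blocks}, the other columns with $\beta(C)\ge g(C)/20$ contribute $O(m)$. Each remaining column has features $v_1,\dots,v_{3t}$, where $t\ge g(C)/7$ is large. By Claims~\ref{cl:bypass} and~\ref{cl:vertical}, the columns in which at least $t^2/10$ of the pairs $v_jv_l$ are bypassed also contribute $O(m)$.

In each column that still remains, fix $k$ with $2t<k\le3t$ such that at most $t/10$ of the pairs $v_iv_k$ with $i<k$ are bypassed. Call $(j,l)$ a \emph{candidate} if $j\le t$ and $t+2\le l\le2t$, and none of
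\[
v_jv_l,\qquad v_jv_k,\qquad v_lv_k
\]
is bypassed. The column has at least $(0.9t-1)^2-t^2/10\ge t^2/2$ candidates. It thus suffices to show that there are $O(m)$ candidates in all.

A candidate $(j,l)$ is \emph{closed} if some horizontal neighbours $c$ of $v_j$ and $c'$ of $v_l$ satisfy $d(c,c')\le h_j-h_l+1$. It is \emph{shared} if it is not closed and $c_j,c_l$ are also the chosen neighbours of two features of one other column.

\begin{claim}
There are $O(m)$ closed candidates.
\end{claim}

\begin{proofclaim}
We first show that if $(j,l)$ and $(j,l')$ are closed candidates with $l<l'$, then
\begin{equation}\label{eq:shadow}
S(v_l,v_j)\ne S(v_{l'},v_j).
\end{equation}
Let $c,c'$ witness that $(j,l')$ is closed, and let $x$ follow $c$ on a geodesic from $c$ to $c'$. By \eqref{eq:arm}, $x\ne v_j$. There is a walk $Q$ from $x$ through $c'$ and $v_{l'}$ to $v_k$ of length at most $h_j-h_k+1$.

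If $d(x,v_k)\le h_j-h_k$, then $c$ has a geodesic to $v_k$ through $x$, which avoids $v_j$, as well as one through $v_j$. This is impossible, as $v_jv_k$ is not bypassed. So $Q$ is a geodesic of length $h_j-h_k+1$. By \eqref{eq:arm}, it avoids $v_j$ and $v_l$. Since $v_jv_k$ and $v_lv_k$ are not bypassed, no geodesic from $x$ to $v_k$ contains $v_j$ or $v_l$. Hence $d(x,v_j)=2$ and $d(x,v_l)=h_j-h_l+2$, while $d(x,v_{l'})\le h_j-h_{l'}+1$. So $x$ belongs to the first set in \eqref{eq:shadow} and not to the second.

Now take a geodesic between $v_j$ and $v_l$ for each closed candidate, and apply Lemma~\ref{lem:tracks}. Condition (a) follows from Claim~\ref{cl:vertical}. For (b), an outward member $P$ runs upwards, from $v_l$ to $v_j$. Let an outward member $\ti P$ continue it. Then $\ti z$ lies in the columns of both $P$ and $\ti P$, so these columns are the same, and
\[
T(\ti P)=I[\ti z,v_j]\cup S(v_l,v_j).
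\]
By \eqref{eq:arm}, this set contains $c_i$ exactly when $i\le j$. So $\ti P$ ends at $v_j$. If it starts at $v_{l'}$, then $S(v_{l'},v_j)=S(v_l,v_j)$, and \eqref{eq:shadow} gives $l'=l$.
\end{proofclaim}

\begin{claim}
There are $O(m)$ shared candidates.
\end{claim}

\begin{proofclaim}
Let $(j,l)$ be shared, and let $u,u'$ be the features of the other column adjacent to $c_j,c_l$ respectively. By Claim~\ref{cl:close}, it suffices to show that $v_j$ and $u$ determine $l$. Suppose that they also arise from $(j,l')$ with $l'>l$, and let $u''$ be the feature of the other column adjacent to $c_{l'}$.

There are two walks of length $h_j-h_l+2$ from $u$ to $v_l$: one through $c_j,v_j$, and one through $u',c_l$ that avoids $v_j$. Since $v_jv_l$ is not bypassed, $d(u,v_l)\le h_j-h_l+1$. In the same way, the walks from $u'$ to $v_k$ through $c_l,v_l$ and through $u'',c_{l'},v_{l'}$ show that $d(u',v_k)\le h_l-h_k+1$.

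By (C2), $d(u,v_k)\ge h_j-h_k+1$. So $u$ has a geodesic to $v_k$ through $v_l$, and another through $u'$. The latter avoids $v_l$, since otherwise $u'$ would be a horizontal neighbour of $v_l$ and $(j,l)$ would be closed. Thus $v_lv_k$ is bypassed, a contradiction.
\end{proofclaim}

\begin{claim}
There are $O(m)$ candidates that are neither closed nor shared.
\end{claim}

\begin{proofclaim}
For such a candidate there is a geodesic $c_jv_j\dots v_lc_l$, and different candidates give different pairs of ends.

We first show that a round line $L$ arises from at most three of them. Let $(j,l)$ be one with $h_j$ maximum, and put $\lambda=d(c_j,c_l)=h_j-h_l+2$. Let $a$ and $b$ be the higher and the lower end of another. Then $d(a,b)=\lambda$, $h(a)-h(b)=\lambda-2$ and $h(b)\le h_l$. It is enough to show that $a=v_j$ or $b=v_l$, because the generators of $L$ are disjoint. Suppose that neither holds.

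If $b\prec v_j$, then $b\prec v_l$. As $b\in I[c_j,c_l]$, comparing heights shows that $b$ is a lower neighbour of both $v_l$ and $c_l$. This is impossible, since $v_l$ is plain. Hence $d(v_j,b)\ge h_j-h(b)+1\ge\lambda-1$. As $v_j\in I[a,b]$, equality holds throughout, and $a$ is a horizontal neighbour of $v_j$. But $a\in I[c_j,c_l]-c_j$, so $d(a,c_l)\le\lambda-1$ and $(j,l)$ is closed, a contradiction.

The remaining geodesics are tracks, and we apply Lemma~\ref{lem:tracks} to them. The line $\ov{c_jc_l}$ contains all vertices of the column from $v_j$ to $v_l$. It contains neither the upper neighbour of $v_j$ nor the lower neighbour of $v_l$, since each of them is at distances $2$ and $d(c_j,c_l)\geq 3$ from the two ends. An inner joint of $c_jc_l$ belongs to the column, so together with the line it determines $j$ and $l$. This gives (a).

For (b), let $\ti P$ continue $P=(a,z,\dots,b)$. If $\ti z\notin\{z,b\}$, then $z\ti z$ is a vertical pair, and the horizontal neighbour $\ti a$ of $\ti z$ cannot lie in $I[z,\ti z]$. So $\ti z\in\{z,b\}$. As in (a), $\ti P$ is determined by $\ti z$, by its tail, and by whether it runs up or down. So there are at most four choices.
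\end{proofclaim}

This completes the proof of Lemma~\ref{lem:columns}.
\end{proof}

\subsection*{Staircases}

A line can have many overlapping generators even when columns are short. A \emph{staircase} of length $q$ in a line $L$ is a sequence $x_0y_0,\dots,x_qy_q$ of pairwise overlapping generators of $L$ such that
\begin{itemize}
\item $x_0,\dots,x_q,y_0,\dots,y_q$ are distinct and occur in this order, from left to right, along their chain of blocks, and
\item $I[x_{i-1},y_i]\not\subseteq L$ for $1\le i\le q$.
\end{itemize}
Let $q(L)$ be the greatest length of a staircase in $L$, or $0$ if there is none.

\begin{lemma}\label{lem:stairs}
$\sum_Lq(L)=O(m\log n)$.
\end{lemma}

\begin{proof}
Fix a longest staircase in each line. A \emph{step} is a pair $(L,i)$ with $2\le i\le q(L)-1$. Given a step, let $t$ be the first joint to the right of $y_{i-1}$ with $I[x_{i-1},t]\not\subseteq L$. It is not to the right of $y_i$. By (G2), the line
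\[
\Lambda=\ov{x_{i-1}t}
\]
equals $L\cup I[x_{i-1},t]$. Let $B$ be the last block of its generator $x_{i-1}t$, with poles $s$ and $t$.

The vertex $s$ lies on every geodesic from $x_{i-1}$ to $t$, so it is a joint of the chain of $L$. By the choice of $t$ we have $I[x_{i-1},s]\subseteq L$, and so $\Lambda=L\cup B$. Since $I[x_i,t]\subseteq L$, the joint $s$ is to the left of $x_i$. Thus $B$ contains $x_i$ and $y_{i-1}$. The other blocks of $\Lambda$ are blocks of $L$. They form a \emph{left part} attached at $s$ and a \emph{right part} attached at $t$, which we take to include $s$ and $t$ respectively.

\setcounter{claim}{0}
\begin{claim}\label{cl:marker}
Let $\ov{uv}\subseteq\Lambda$. If $u$ is in the left part, then $v\notin I[u,x_i]$. If $u$ is in the right part, then $v\notin I[u,y_{i-1}]$.
\end{claim}

\begin{proofclaim}
Take $w\in I[x_i,y_{i+1}]-L$. If $w$ were in $I[x_{i-1},t]$, then $[x_{i-1}x_iw]$ would place it in $I[x_i,t]\subseteq L$. So $w\notin\Lambda$. If $u$ is in the left part, then $[ux_iwy_{i+1}]$ by (G1). Thus $v\in I[u,x_i]$ would give $w\in\ov{uv}$.

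For the second statement take $w\in I[x_{i-2},y_{i-1}]-L$. If $w$ were in $I[x_{i-1},t]$, then $[wy_{i-1}t]$ would place it in $I[x_{i-1},y_{i-1}]\subseteq L$. So $w\notin\Lambda$, and we conclude in the same way.
\end{proofclaim}

We mark with a tilde the objects belonging to a second step $(\ti L,j)$.

\begin{claim}\label{cl:sameblock}
If $\ti\Lambda=\Lambda$, then $\ti B=B$.
\end{claim}

\begin{proofclaim}
Otherwise $\ti B$ lies in the right part or the left part of $(L,i)$. Let $(u,v)$ be $(x_{i-1},y_{i-1})$ in the first case and $(y_i,x_i)$ in the second. Then $\ov{uv}=L\subseteq\Lambda$, $u\notin\ti B$ and $\ti B\subseteq S(u,v)$. So $v$ lies in both $I[u,\ti x_j]$ and $I[u,\ti y_{j-1}]$. This contradicts Claim~\ref{cl:marker} for $(\ti L,j)$.
\end{proofclaim}

Let $R$ be the right part of a step. Among the vertices $e\in R$ such that every $z\in R$ satisfies $[tze]$ or $[tez]$, choose the one farthest from $t$. It is $y_q$ or lies to the right of $y_q$, so it is the same for all steps of the staircase. By Claim~\ref{cl:sameblock}, it is determined by $\Lambda$ and $t$.

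Order $V$ by writing $z\le z'$ if $[ezz']$. Say that $z$ \emph{leads to} $x$ if $z\le x$ and every vertex $z'\ge z$ is comparable with $x$. This relation is transitive, and if $z$ leads to two vertices, then one of them leads to the other. Let $W(x)$ be the set of vertices that lead to $x$.

Let $x'$ be a joint of the chain, equal to or to the left of $x_q$. Every vertex $z'\ge x'$ satisfies $[y_qx_qx'z']$, so it lies in the part of $L$ from $x'$ leftwards. Hence $x'$ leads to every joint of the chain on its left. In particular,
\[
W(x_0)\supseteq W(x_1)\supseteq\dots\supseteq W(x_q)\ne\emptyset .
\]
Call the step $(L,i)$ \emph{heavy} if $|W(x_i)|>|W(x_{i-1})|/2$. All but at most $\log_2n$ steps of each staircase are heavy.

\begin{claim}\label{cl:heavy}
A heavy step is determined by $\Lambda$ and $t$.
\end{claim}

\begin{proofclaim}
Let two heavy steps $(L,i)$ and $(\ti L,j)$ have the same $\Lambda$ and $t$, and so the same $B$, $s$ and $e$. Since $W(x_i)\subseteq W(s)\subseteq W(x_{i-1})$, the set $W(x_i)$ contains more than half of $W(s)$, and so does $W(\ti x_j)$. The two sets meet, and we may assume that $\ti x_j$ leads to $x_i$.

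Then $x_i$ lies on every geodesic from $\ti x_j$ to $s$, so it is a joint of the chain of $\ti L$. As $y_{i-1}$ lies on every geodesic from $x_i$ to $t$, it too is a joint of that chain. Claim~\ref{cl:marker} for $(\ti L,j)$, applied to the pair $x_{i-1}y_{i-1}$, shows that $y_{i-1}$ is to the right of $\ti x_j$. Hence $I[y_{i-1},t]\subseteq\ti L$. Also $I[s,y_{i-1}]\subseteq\ti L$, by the choice of $t$ in the step $(\ti L,j)$. It follows that
\[
\ti L\cap B=I[s,y_{i-1}]\cup I[y_{i-1},t]=L\cap B .
\]
So $\ti L=L$, and then $t$ determines $i$.
\end{proofclaim}

By Claim~\ref{cl:sameblock}, each $\Lambda$ allows at most two values of $t$. By Claim~\ref{cl:heavy}, there are at most $2m$ heavy steps, so $\sum_L(q(L)-2-\log_2n)\le2m$.
\end{proof}

We can now count the lines.

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $n$ is large and that $m\le n^{5/4}$. Put $\mu=1+m/n$. We choose a set $U$ of at least $n/3$ vertices and an integer $D$ such that, for every root, at most $|U|/20$ vertices of $U$ lie in columns containing more than $D$ vertices of $U$. As $G$ has no vertex of degree one, there are two cases.

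\emph{Case 1: at least $n/2$ vertices have degree at least three.} Let $U$ be the set of these vertices. By Lemma~\ref{lem:columns}, the columns with $g(C)>D$ contain $O(\mu n/D)$ vertices of $U$. So we can take $D=O(\mu)$.

\emph{Case 2: at least $n/2$ vertices have degree two.} Partition these vertices into as few threads as possible. By Lemma~\ref{lem:threads}, for some $\ell=O(\mu)$ the threads with at most $\ell$ vertices cover a set $U$ of at least $n/3$ vertices. Two consecutive vertices of a column that both have degree two are adjacent, so $|C\cap U|\le\ell\,(g(C)+1)$. By Lemma~\ref{lem:columns}, $\sum_C|C\cap U|^2=O(\mu^3n)$. So we can take $D=O(\mu^3)$.

Call a pair $xy$ of vertices of $U$ \emph{good} if it is a generator of a line that is not round, and if, when either end is the root, the column of the other end contains at most $D$ vertices of $U$. By (P1), $o(n^2)$ pairs are edges. By Lemma~\ref{lem:round}, $O(m^{3/2})=o(n^2)$ pairs generate round lines. So at most $(1/20+o(1))|U|^2$ pairs are not good, and $\Omega(n^3)$ triples in $U$ consist of three good pairs.

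Every triple has a longest side. Hence there are a vertex $w$ and a set $\mathcal A$ of $\Omega(n^2)$ good pairs $xy$ such that
\begin{equation}\label{eq:longest}
d(x,y)\ge\max\{d(w,x),d(w,y)\}.
\end{equation}

\setcounter{claim}{0}
\begin{claim}\label{cl:nu}
The members of $\mathcal A$ that generate a given line can be split into at most $\nu$ families of pairwise overlapping generators, where $\nu=O(\sqrt m)$ in Case~1 and $\nu=2$ in Case~2.
\end{claim}

\begin{proofclaim}
Let $ab$ and $a'b'$ be two of them that do not overlap, with $[baa'b']$. By \eqref{eq:longest},
\[
d(b,a)+d(a,a')+d(a',b')\le d(b,w)+d(w,b')\le d(b,a)+d(a',b'),
\]
so $a=a'$. By Lemma~\ref{lem:round}(ii), at most $\nu$ of them are pairwise non-overlapping. Now apply (P2) to the block-cutvertex tree of the line.
\end{proofclaim}

\begin{claim}\label{cl:family}
A family of pairwise overlapping good generators of $L$ has at most $D^2(q(L)+1)$ members.
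\end{claim}

\begin{proofclaim}
The members lie on one chain of blocks. Let $N$ be the number of their left ends. The members with left end $x$ have their right ends in a single column for the root $x$. So the family has at most $DN$ members.

Let $x_0,\dots,x_q$ be every $D$th left end, starting with the leftmost, so that $q+1\ge N/D$. Choose members $x_iy_i$. Suppose that $I[x_{i-1},y_i]\subseteq L$. By (G2), each of the $D+1$ left ends from $x_{i-1}$ to $x_i$ then generates $L$ together with $y_i$. They all lie in the column of $x_i$ for the root $y_i$, which is impossible as $x_iy_i$ is good. So $I[x_{i-1},y_i]\not\subseteq L$, and in particular $y_i$ is to the right of $y_{i-1}$. The chosen members form a staircase, and $N\le D(q(L)+1)$.
\end{proofclaim}

Claims~\ref{cl:nu} and~\ref{cl:family} and Lemma~\ref{lem:stairs} give
\[
n^2=O(\nu D^2m\log n).
\]
Since $m\le\mu n$, this yields $n^{1/2}=O(\mu^{7/2}\log n)$ in Case~1, and $n=O(\mu^7\log n)$ in Case~2. In both cases $\mu=\Omega\bigl(n^{1/7}/(\log n)^{2/7}\bigr)$. The theorem follows because $m=(\mu-1)n$.
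\end{proof}

\section{Distance-hereditary graphs}

For these graphs we need only the first part of Section~\ref{sec:main}.

\begin{proof}[Proof of Theorem~\ref{dh}]
Let $G$ be a connected distance-hereditary graph with $n$ vertices, $m$ lines and no universal line. Deleting an inner joint of a pair destroys all of its geodesics, so the joint separates the pair in $G$. Consider two distinct generators of a line $L$ that is not round.

Suppose that they overlap. By (G2), we can name them $ab$ and $a'b'$ so that $b$ is an inner joint of $a'b'$ and $b'\in S(a,b)$. The component $Y$ of $G-b$ that contains $b'$ contains neither $a'$ nor $a$. Hence
\[
Y\subseteq S(a,b)=I[b,b']\cup S(a',b')\subseteq\ov{bb'}.
\]
All other vertices lie in $S(b',b)$, so $\ov{bb'}$ is universal, a contradiction.

So they do not overlap, and we name them as in (G3). Suppose that $a\ne a'$. All geodesics from $b$ to $a'$ lie in $S(b',a')\subseteq L$, so $a$ is an inner joint of $ba'$. The component of $G-a$ that contains $X(a,b)$ therefore avoids $a'$ and $b'$, and so it lies in $S(b',a')\subseteq L$. This contradicts Lemma~\ref{lem:basic}(iii). Thus $a=a'$.

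By Lemma~\ref{lem:round}, every line now has $O(\sqrt m)$ generators, so $G$ has $O(m^{3/2})$ non-adjacent pairs. If at least half of all pairs are non-adjacent, then $m=\Omega(n^{4/3})$. Otherwise the same bound follows from (P1).
\end{proof}

\section{Graphs with few lines}

\begin{proof}[Proof of Theorem~\ref{upper}]
Complete graphs deal with bounded $n$, so let $n$ be large. Put $\ell=\lfloor n^{1/7}\rfloor$ and $s=\ell^2$.

We first build a graph $F$. Take three paths $P_0,P_1,P_2$, indexed modulo $3$, that start at a vertex $r$ and are otherwise disjoint. The \emph{level} $h(x)$ of a vertex is its distance from $r$ along its path. For $j=2,\dots,s$, join the vertices of $P_j$ and $P_{j+1}$ at level $j\ell$ by an edge, called a \emph{rung}. Each path ends at its last rung. So $F$ has $\Theta(\ell^3)$ vertices.

\setcounter{claim}{0}
\begin{claim}\label{cl:witness}
Two vertices of the same path $P_i$ do not generate a universal line of $F$.
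\end{claim}

\begin{proofclaim}
Three consecutive rungs lie on a cycle of length $4\ell+3$. The first two rungs lie on cycles through $r$ of lengths $4\ell+1$ and $6\ell+1$. These odd cycles cover all edges of the paths.

An even cycle has a positive even number of rungs. So it passes through $r$ and two rungs, or uses two rungs between the same two paths, or uses at least four rungs. In each case its levels span at least $3\ell$, and its length is at least $6\ell+2$.

Hence a shortest cycle through an edge of $P_i$ is odd. By (P3), some vertex $w$ is equidistant from the ends of that edge. If the edge lies between $x$ and $y$ on $P_i$, then $w\notin S(x,y)\cup S(y,x)$. Also $w\notin I[x,y]$, because $I[x,y]\subseteq P_i$.
\end{proofclaim}

\begin{claim}\label{cl:count}
$F$ has $O(\ell^4)$ lines.
\end{claim}

\begin{proofclaim}
There are $O(s\ell^2)=O(\ell^4)$ pairs whose levels differ by less than $8\ell$, so we consider only the other pairs.

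Put $\varepsilon(x,y)=d(x,y)-|h(x)-h(y)|$. This is $0$ exactly when $x$ and $y$ are on a common path. Otherwise it is $1$ exactly when a rung between their paths has its level in the closed interval between theirs. Every interval of length $4\ell$ in $[0,s\ell]$ contains rungs of all three kinds. So $\varepsilon(x,y)\le1$ if the levels differ by at least $4\ell$, and $d(x,y)\le8\ell+1$ if they do not.

Let $p_1,p_2,p_3$ be distinct, with $h(p_1)\le h(p_2)\le h(p_3)$ and $h(p_3)-h(p_1)\ge8\ell$. Suppose that $[p_2p_1p_3]$. If $h(p_3)-h(p_2)<4\ell$, then $d(p_2,p_3)\ge12\ell$, which is too large. So $\varepsilon(p_2,p_3)\le1$, and this forces $h(p_1)=h(p_2)$. A symmetric statement holds for $[p_1p_3p_2]$. Hence the three vertices are collinear exactly when they can be listed in order of level so that
\[
\varepsilon(p_1,p_2)+\varepsilon(p_2,p_3)=\varepsilon(p_1,p_3).
\]

For $h(y)-h(x)\ge8\ell$, this determines $\ov{xy}$ as follows.
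\begin{itemize}
\item If $x$ and $y$ lie on one path $P$, the line consists of $P$ and of each other vertex $z$ whose path is joined to $P$ by a rung with level in $[h(z),h(x)]$ or in $[h(y),h(z)]$.
\item Otherwise let $x\in P$ and $y\in P'$, and consider the rungs between $P$ and $P'$ with levels in $[h(x),h(y)]$. The line consists of $P-r$ up to the highest of them, and $P'$ from the lowest of them upwards.
\end{itemize}
In both cases, the line depends only on the paths of $x$ and $y$ and on the positions of $h(x)$ and $h(y)$ relative to the rung levels. This leaves $O(s^2)=O(\ell^4)$ lines.
\end{proofclaim}

Take $k$ copies of $F$ and identify their roots, where $k$ is the largest number that uses at most $n-2$ vertices. Then $k=\Theta(\ell^4)$. Add $O(\ell^3)$ new vertices that form a clique with $r$, so that the resulting graph $G$ has $n$ vertices. There are three kinds of pairs in $G$.

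Two vertices other than $r$ in different copies generate the union of their two paths. This gives $O(k^2)$ lines, none of them universal.

Two vertices of one copy generate their line in that copy. If they lie on a common path, the line also contains every vertex outside the copy, and otherwise it contains none of them. By Claims~\ref{cl:witness} and~\ref{cl:count}, this gives $O(k\ell^4)$ lines, none of them universal.

Finally, two vertices of the clique generate a line that misses the rest of the clique. A new vertex $x$ and a vertex $y\neq r$ of a copy generate the union of $\{x\}$ and the path of $y$. This gives $O(\ell^6+k\ell^3)$ lines, again none of them universal.

Altogether $G$ has $O(\ell^8)=O(n^{8/7})$ lines.
\end{proof}

Our results leave three gaps. We have not estimated the constant in Theorem~\ref{main}, and the finitely many graphs below the resulting threshold are not covered. The proof uses edges throughout, so it says nothing about Conjecture~\ref{conjCC} for general metric spaces. Lastly, the bounds of Theorems~\ref{main} and~\ref{upper} differ by a factor of $(\log n)^{2/7}$. This factor comes only from Lemma~\ref{lem:stairs}, and we expect that it can be removed.

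\begin{conjecture}
A connected graph with $n$ vertices and no universal line has $\Omega(n^{8/7})$ lines.
\end{conjecture}

\end{document}
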